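\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\PP{{\textbf P}}
\def\OO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\title{Minimal resolutions of points on general curves and torsion points of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C\subset \PP^r$ be a smooth non-degenerate complex curve of genus $g$ and degree $d$, and let $\Gamma\subset C$ consist of $\gamma\geq d\cdot\mathrm{reg}(C)+1-g$ general points. The Betti diagrams of $\Gamma$ and $C$ differ only in the rows $u-1$ and $u$, where $u:=1+\lfloor \frac{\gamma+g-1}{d}\rfloor$. Following \cite{Mus} and \cite{FMP}, one says that $C$ satisfies the \emph{Minimal Resolution Conjecture} (MRC) if
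$$b_{i+1,u-1}(\Gamma)\cdot b_{i,u}(\Gamma)=0$$
for all such $\gamma$ and all $i$. The case $i=1$ is the \emph{Ideal Generation Conjecture} (IGC). If $(L,V)\in G^r_d(C)$ is the linear series of hyperplane sections and $M_V:=\mathrm{Ker}\{V\otimes \OO_C\rightarrow L\}$, then by \cite{FMP} Corollary 1.8 the conjecture translates into the following condition of Raynaud type \cite{R}:
\begin{equation}\tag{R}
H^0\Bigl(C,\bigwedge^i M_V\otimes \xi\Bigr)=0 \quad \mbox{for } 0\leq i\leq r \mbox{ and a general } \xi\in \Pic^{g-1+\lfloor \frac{id}{r}\rfloor}(C).
\end{equation}

When $\rho(g,r,d)=(r+1)(d-r)-rg$ is non-negative, exactly one component of the space of triples $(C,L,V)$ dominates $\cM_g$, see \cite{ACGH} Chapter V and \cite{EH}. A \emph{general linear series on a general curve} means a general point of this component. We give a short proof of the following result.

\begin{thm}\label{main}
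Fix $g\geq 0$ and $r,d\geq 1$ with $\rho(g,r,d)\geq 0$. Assume that $r$ divides $d$, or that $d\geq 2r$ and $g\geq 1$. Then a general $\mathfrak g^r_d$ on a general curve $C$ of genus $g$ has property $\mathrm{(R)}$. In particular, a general embedding $C\hookrightarrow \PP^r$ of degree $d$ satisfies the Minimal Resolution Conjecture.
\end{thm}

This contains the main result on MRC of Aprodu, Farkas and Ortega. Their Theorem 0.1 in \cite{AFO} is the case $r\mid d$, and their Theorem 0.2 is the case $d\geq 2r$ under the further hypothesis $d+r\lfloor \frac{d}{r}\rfloor\geq 2g+2r-2$. The restriction $g\geq 1$ is not made there, but some restriction is needed: a general rational curve satisfies MRC if and only if $d\equiv 0,\pm 1 \bmod r$, see Theorem \ref{igc} and Remark \ref{rational}. In the form above, Theorem \ref{main} for $g\geq 1$ is due to Farkas and Larson \cite{FL}, whose proof is valid in every characteristic. Only the proof given here is new.

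\vskip 4pt

The argument of \cite{AFO} uses the scrollar invariants of general $\frac dr$-gonal curves, an inductive analysis of their Petri maps, bielliptic curves, and smoothings of embedded nodal curves, with cases according to the residue of $d$ and to parity. Farkas and Larson reduce the problem to one existence statement. For $r<n<2r$, they need an elliptic curve of degree $n$ in $\PP^r$ which has semistable kernel bundle and meets a rational normal curve in $n+1$ points. This is the hard part of \cite{FL}. It is proved by degenerating to an elliptic normal curve with $n-r-1$ lines attached, which leads to a transversality problem for elementary modifications. That problem is solved by a further specialization of the rational normal curve, and a notion of stability on nodal curves is used along the way.

We keep this reduction, and replace the existence proof by a formula. Let $\tau$ be a point of order $n$ on an elliptic curve $E$, let $\zeta:=e^{2\pi \sqrt{-1}/n}$, and let $\varphi_j$ be an elliptic function whose poles are simple and lie at the points $k\tau$, with residues $\zeta^{jk}$. For $n\geq r+2$, the map
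$$[\varphi_1:\cdots:\varphi_{r+1}]:E\longrightarrow \PP^r$$
sends $k\tau$ to the point $[1:\zeta^k:\cdots:\zeta^{rk}]$ of the standard rational normal curve. The additive constants in the $\varphi_j$ provide one more such point. Semistability comes from the translation by $\tau$: an invariant subbundle has degree divisible by $n$, while the whole kernel bundle has degree $-n$. The elliptic curve is never degenerated. Moreover, we glue abstract curves and deform maps, so that no transversality has to be checked, and one chain of curves serves for all $g$ and $d$.

\vskip 4pt

Attaching rational normal curves is a technique of Sernesi \cite{Se}, applied to kernel bundles in \cite{AFO}, \cite{L} and \cite{FL}. Our Lemma \ref{smoothing} is a version of the argument in those papers, see especially \cite{FL} Section 2.1, and we include its proof. The descent of a maximal destabilizing subsheaf along a Galois cover is classical, see \cite{HL} Section 3.2. Isogenies and translations of elliptic curves have been used to prove semistability by Ein and Lazarsfeld \cite{EL} and by Coskun, Larson and Vogt \cite{CLV1}, \cite{CLV2}. What we add is that a single torsion orbit gives both the semistability and the incidences with a rational normal curve.

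\vskip 4pt

The other results of \cite{AFO} on MRC and IGC for curves follow with little extra effort.

\begin{thm}\label{igc}
Fix $g\geq 0$ and $r,d\geq 1$ with $\rho(g,r,d)\geq 0$. A general embedding $C\hookrightarrow\PP^r$ of degree $d$ of a general curve of genus $g$ satisfies the Ideal Generation Conjecture. If $d\equiv \pm 1 \bmod r$, it also satisfies the Minimal Resolution Conjecture.
\end{thm}

Theorem \ref{main} is proved in Section 1, and Theorem \ref{igc} in Section 2. The results of \cite{AFO} on Ulrich bundles on $K3$ surfaces form an independent topic which we do not treat; for these, see Faenzi \cite{F}.

\section{Kernel bundles on elliptic curves and the Minimal Resolution Conjecture}

We first fix notation. For a morphism $f:X\rightarrow \PP^r$ from a connected projective nodal curve, put $L:=f^*\OO_{\PP^r}(1)$ and
$$M_f:=\mathrm{Ker}\bigl\{\OO_X^{\oplus (r+1)}\rightarrow L\bigr\}, \qquad \mbox{so that} \qquad f^*T_{\PP^r}=M_f^{\vee}\otimes L.$$
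The map $f$ is non-degenerate exactly when $H^0(X,M_f)=0$. The rational normal curve $\nu:\PP^1\rightarrow \PP^r$, $\nu(z):=[1:z:\cdots:z^r]$, has $M_{\nu}=\OO_{\PP^1}(-1)^{\oplus r}$ and $\nu^*T_{\PP^r}=\OO_{\PP^1}(r+1)^{\oplus r}$.

\begin{defn}
A vector bundle $F$ on $X$ has \emph{property} (W) if there are line bundles $\xi_0,\xi_1$ on $X$ with
$$\deg \xi_1=\deg \xi_0+1, \qquad H^0(X,F\otimes \xi_0)=0, \qquad H^1(X,F\otimes \xi_1)=0.$$
\end{defn}

Property (W) is open in families of pairs $(X,F)$. Indeed, $\xi_0$ and $\xi_1$ are given by divisors supported at smooth points of $X$, so they extend over an \'etale neighbourhood in the base, and semicontinuity applies.

Suppose $X$ is smooth. Subtracting points from $\xi_0$ and adding points to $\xi_1$ preserves the two vanishings. Hence (W) implies that $h^0(F\otimes \xi)\cdot h^1(F\otimes \xi)=0$ for a general line bundle $\xi$ of any degree, which is the \emph{weak Raynaud condition} of \cite{FL}. Since the bundles appearing in (R) have $\chi\leq 0$, property (R) holds as soon as every $\bigwedge^i M_V$ has property (W). The link with Betti numbers is the Koszul cohomology computation in \cite{FMP} Proposition 1.6:
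\begin{equation}\label{betti}
b_{i+1,u-1}(\Gamma)=h^0\Bigl(\bigwedge^i M_V\otimes L^{\otimes u}(-\Gamma)\Bigr), \qquad b_{i,u}(\Gamma)=h^1\Bigl(\bigwedge^i M_V\otimes L^{\otimes u}(-\Gamma)\Bigr).
\end{equation}
When $\rho(g,r,d)\geq 0$ one has $\gamma\geq g$, because for $g\geq 1$ we have $r\geq 2$, $d>\frac{2g}{3}$ and $\mathrm{reg}(C)\geq 3$. So $L^{\otimes u}(-\Gamma)$ is a general line bundle of its degree. Thus MRC follows from property (W) for all the bundles $\bigwedge^i M_V$, and IGC follows from property (W) for $M_V$.

\vskip 3pt

We use two standard facts on bundles over a smooth complex curve: semistability is open in families, and exterior powers of semistable bundles are semistable. See \cite{HL} Proposition 2.3.1 and Corollary 3.2.10.

\begin{lem}\label{lowgenus}
A semistable bundle $F$ on a smooth curve of genus $0$ or $1$ has property $\mathrm{(W)}$.
\end{lem}

\begin{proof}
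In genus $0$ the bundle $F$ is a sum of copies of one line bundle, and the claim is clear. In genus $1$, take $\deg \xi_0=\lfloor -\mu(F)\rfloor$. Then $F\otimes \xi_1$ is semistable of positive slope, so $H^1(F\otimes \xi_1)=0$ by Serre duality. The bundle $F\otimes \xi_0$ is semistable of slope at most $0$. It can have a non-zero section only if its slope is $0$ and $\xi_0^{\vee}$ is a Jordan--H\"older factor of $F$. This excludes finitely many choices of $\xi_0$.
\end{proof}

The next two statements are the heart of the proof.

\begin{lem}\label{symmetry}
Let $G$ be a subgroup of order $n$ of an elliptic curve $E$, and let $D$ be the reduced divisor formed by its points. Let $V\subset H^0(E,\OO_E(D))$ be a space of rational functions which generates $\OO_E(D)$ and is preserved by translation by $G$. Then $M_V$ is semistable.
\end{lem}

\begin{proof}
The evaluation map $V\otimes \OO_E\rightarrow \OO_E(D)$ is $G$-equivariant, so $G$ acts on $M_V$. The maximal destabilizing subbundle $N\subset M_V$ is unique, hence preserved by $G$. As $G$ acts freely on $E$, the bundle $N$ is pulled back from $E/G$, and therefore $n$ divides $\deg N$.

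The dual $N^{\vee}$ is a quotient of $V^{\vee}\otimes \OO_E$. So $\deg N\leq 0$, with equality only if $N$ is trivial, which is impossible because $H^0(E,M_V)=0$. Thus $\deg N\leq -n$, and
$$\mu(N)\leq -\frac{n}{\rk N}\leq -\frac{n}{\rk M_V}=\mu(M_V).$$
This means that $M_V$ is semistable.
\end{proof}

\begin{prop}\label{elliptic}
Let $E$ be an elliptic curve and $n>r\geq 1$. There is a non-degenerate morphism $h:E\rightarrow \PP^r$ of degree $n$ such that $M_h$ is semistable and $h(E)$ contains $n+1$ distinct points of $\nu(\PP^1)$.
\end{prop}

\begin{proof}
Choose a point $\tau\in E$ of order $n$, a primitive $n$-th root of unity $\zeta$, and a non-zero holomorphic differential $\omega$. Put $p_k:=k\tau$ and $D:=p_0+\cdots+p_{n-1}$, and fix a point $q$ outside $D$. For $1\leq j\leq n-1$ we have $\sum_{k=0}^{n-1} \zeta^{jk}=0$. Residues with sum zero can be prescribed, so there is a unique function $\varphi_j\in H^0(E,\OO_E(D))$ with
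$$\Res_{p_k}(\varphi_j\,\omega)=\zeta^{jk} \ \mbox{ for all } k, \qquad \varphi_j(q)=0.$$
The residues show that $1,\varphi_1,\ldots,\varphi_{n-1}$ are linearly independent. They also show that $\varphi_j(x+\tau)-\zeta^j\varphi_j(x)$ has no poles, hence is constant. Therefore
$$V_0:=\langle \varphi_1,\ldots,\varphi_r,1\rangle$$
is preserved by translation by $\tau$. It generates $\OO_E(D)$, since $1$ does so away from $D$ and $\varphi_1$ does so along $D$. By Lemma \ref{symmetry}, the bundle $M_{V_0}$ is semistable.

Suppose $n=r+1$. The map given by $V_0$ sends $r+2$ general points of $E$ to a projective frame. Any $r+2$ distinct points of $\nu(\PP^1)$ also form a frame, so we obtain $h$ by composing with an automorphism of $\PP^r$.

Suppose $n\geq r+2$, so that $\varphi_{r+1}$ is defined, and put $V_t:=\langle \varphi_1,\ldots,\varphi_r,1+t\varphi_{r+1}\rangle$. By openness there is a $t\neq 0$ such that $V_t$ generates $\OO_E(D)$ and $M_{V_t}$ is semistable. This series defines the morphism
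$$h:=\bigl[\varphi_1:\cdots:\varphi_r:\varphi_{r+1}+t^{-1}\bigr].$$
Its value at $p_k$ is the vector of residues of its coordinates. Hence
$$h(p_k)=[\zeta^k:\zeta^{2k}:\cdots:\zeta^{(r+1)k}]=\nu(\zeta^k) \qquad \mbox{and} \qquad h(q)=[0:\cdots:0:1]=\nu(\infty),$$
and these are the required $n+1$ points.
\end{proof}

\subsection{Deforming maps from nodal curves}
Let $X=R_1\cup\cdots\cup R_m\cup Y$ be a connected nodal curve of arithmetic genus $g$ with smooth components, where $m\geq 0$ and each $R_j\cong \PP^1$. Put
$$\Delta_j:=R_j\cap (R_1\cup\cdots\cup R_{j-1}), \qquad \Delta:=Y\cap (R_1\cup\cdots\cup R_m).$$
For a vector bundle $F$ on $X$, the subsheaves of sections vanishing on $R_1\cup \cdots\cup R_j$ form a filtration with graded pieces
\begin{equation}\label{pieces}
F|_{R_1}(-\Delta_1),\quad \ldots,\quad F|_{R_m}(-\Delta_m),\quad F|_Y(-\Delta).
\end{equation}

\begin{lem}\label{smoothing}
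Let $f:X\rightarrow \PP^r$ be a non-degenerate morphism of degree $d$ such that $H^1(X,f^*T_{\PP^r})=0$ and $M_f|_{R_j}\cong \OO_{\PP^1}(-a_j)^{\oplus r}$ for some integers $a_1,\ldots,a_m$. If $\bigwedge^i M_f|_Y$ has property $\mathrm{(W)}$, then so does $\bigwedge^i M_V$ for a general $\mathfrak g^r_d$ on a general curve of genus $g$.
\end{lem}

\begin{proof}
Given a line bundle $\eta$ on $Y$, choose a line bundle $\xi$ on $X$ with $\xi|_Y=\eta(\Delta)$ and $\deg \xi|_{R_j}=ia_j+|\Delta_j|-1$. For $F=\bigwedge^i M_f\otimes \xi$, the first $m$ pieces in (\ref{pieces}) are sums of copies of $\OO_{\PP^1}(-1)$. So $F$ has the same cohomology as $\bigwedge^i M_f|_Y\otimes \eta$. Since $\deg \xi-\deg \eta$ does not depend on $\eta$, the bundle $\bigwedge^i M_f$ has property (W).

Place $X$ in a family of nodal curves $\cX\rightarrow B$, over a smooth irreducible base, whose general fibre is smooth with general moduli. For instance, add $s$ marked points to make $X$ stable and take an \'etale chart of $\overline{\cM}_{g,s}$. The obstructions to extending $f$ lie in $H^1(X,f^*T_{\PP^r})=0$, so the scheme $\mathrm{Hom}_B(\cX,\PP^r\times B)$ is smooth over $B$ at $[f]$, see \cite{K} Sections I.2 and II.1. After an \'etale base change, $f$ therefore extends to $\cX$. Non-degeneracy and property (W) are open conditions. We obtain a family of linear series $\mathfrak g^r_d$ which dominates $\cM_g$ and for which $\bigwedge^i M_V$ has property (W). By openness again, the same holds at a general point of the component dominating $\cM_g$.
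\end{proof}

\vskip 3pt

\noindent \emph{Proof of Theorem \ref{main}.}
If $d=r$, then $g=0$ and the series is that of $\nu$, for which the claim is clear. Otherwise write $d=mr+n$ with $m\geq 1$ and $r\leq n<2r$. The condition $\rho(g,r,d)\geq 0$ reads
\begin{equation}\label{genus}
g\leq d-r+\Bigl\lfloor \frac{d-r}{r}\Bigr\rfloor=(m-1)(r+1)+n+1.
\end{equation}

If $n=r$, let $Y:=\PP^1$ and $h:=\nu$. If $n>r$, let $Y$ be an elliptic curve and take $h:Y\rightarrow \PP^r$ from Proposition \ref{elliptic}. Write $\epsilon\in\{0,1\}$ for the genus of $Y$; by hypothesis $g\geq \epsilon$. In both cases $h$ has degree $n$, the bundle $M_h$ is semistable, and $h(Y)$ contains $n+2-\epsilon$ distinct points of $\nu(\PP^1)$. By (\ref{genus}) we can write
$$g=\epsilon+(\delta-1)+\sum_{j=2}^m(\delta_j-1), \qquad \mbox{with } \ 1\leq \delta\leq n+2-\epsilon \ \mbox{ and } \ 1\leq \delta_j\leq r+2.$$

Choose a set $Z\subset \PP^1$ of $\delta$ points with $\nu(Z)\subset h(Y)$. Then choose sets $Z_2,\ldots,Z_m\subset \PP^1$ with $|Z_j|=\delta_j$, disjoint from each other and from $Z$. Take copies $R_1,\ldots,R_m$ of $\PP^1$. Glue $R_{j-1}$ to $R_j$ by the identity of $Z_j$, and glue each point $z\in Z\subset R_m$ to one point $y\in Y$ with $h(y)=\nu(z)$. The result is a connected nodal curve $X$ of arithmetic genus $g$, with $\Delta_1=\emptyset$, $|\Delta_j|=\delta_j$ for $j\geq 2$, and $|\Delta|=\delta$. The maps $\nu$ on each $R_j$ and $h$ on $Y$ agree at the nodes. They define a non-degenerate morphism $f:X\rightarrow \PP^r$ of degree $mr+n=d$.

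Consider the pieces (\ref{pieces}) for $F=f^*T_{\PP^r}$. The one on $R_j$ is $\OO_{\PP^1}(r+1-|\Delta_j|)^{\oplus r}$, and it has no $H^1$ because $|\Delta_j|\leq r+2$. The one on $Y$ is a twist of $M_h^{\vee}$, so it is semistable, and its slope is
$$n+\frac nr-\delta\ \geq\ \frac nr+\epsilon-2\ >\ 2\epsilon-2.$$
By Serre duality it has no $H^1$ either. Hence $H^1(X,f^*T_{\PP^r})=0$.

Every $\bigwedge^i M_h$ is semistable, so it has property (W) by Lemma \ref{lowgenus}. Lemma \ref{smoothing}, with all $a_j=1$, now gives property (W) for every $\bigwedge^i M_V$, where $(L,V)$ is a general $\mathfrak g^r_d$ on a general curve. This implies (R) and, by (\ref{betti}), the Minimal Resolution Conjecture.
\hfill $\Box$

\section{Rational curves and the Ideal Generation Conjecture}

The cases of Theorem \ref{igc} not covered by Theorem \ref{main} are obtained from Lemma \ref{smoothing} with $Y=\PP^1$. Directly from the definition, a bundle on $\PP^1$ has property (W) if and only if the degrees of its summands differ by at most $1$.

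\vskip 4pt

\noindent \emph{Proof of Theorem \ref{igc}.}
By Theorem \ref{main} we may assume that $d=ar+k$ with $0<k<r$, and that $g=0$ or $a=1$. It is enough to find $f:X\rightarrow \PP^r$ as in Lemma \ref{smoothing}, with $Y=\PP^1$ and
\begin{equation}\label{balanced}
M_f|_Y\cong \OO_{\PP^1}(-a)^{\oplus (r-k)}\oplus \OO_{\PP^1}(-a-1)^{\oplus k}.
\end{equation}
Indeed, this bundle has property (W), and so do all its exterior powers if $k=1$ or $k=r-1$.

If $g=0$, take $X=Y$ and $f(z):=[z^{e_0}:\cdots:z^{e_r}]$, where $e_0=0$, $e_r=d$, and each gap $e_j-e_{j-1}$ equals $a$ or $a+1$. The relations between consecutive monomials give an injection $\bigoplus_j\OO_{\PP^1}(e_{j-1}-e_j)\rightarrow M_f$. Both sides have the same rank and degree, so (\ref{balanced}) holds, and $H^1(X,f^*T_{\PP^r})=0$ follows.

If $a=1$, then $\rho(g,r,d)\geq 0$ gives $g\leq k$. Put $Q:=\prod_{j=1}^k(z^2-j^2)$ and define
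$$h:=\bigl[1:z^2:\cdots:z^{2k-2}:Q:zQ:\cdots:z^{r-k}Q\bigr]:Y\longrightarrow \PP^r.$$
The coordinates have distinct degrees, so $h$ is non-degenerate of degree $r+k=d$. The coordinates and their multiples by $z$ include a polynomial of every degree from $0$ to $d+1$, whence $H^1(Y,M_h\otimes\OO_{\PP^1}(1))=0$. As $H^0(Y,M_h)=0$, the bundle $M_h$ splits as in (\ref{balanced}). Note also that $h(j)=h(-j)$ for $j=1,\ldots,k$.

For $j=1,\ldots,g$, attach a copy $R_j$ of $\PP^1$ to $Y$ at the two points $\pm j$, and map it to the point $h(j)$. This gives $f:X\rightarrow \PP^r$ of genus $g$ and degree $d$, with all $a_j=0$. The pieces (\ref{pieces}) of $L$ are the sheaves $\OO_{R_j}$ and $\OO_{\PP^1}(d-2g)$. Since $d>2g$, we get $H^1(X,L)=0$. The bundle $f^*T_{\PP^r}$ is a quotient of $L^{\oplus(r+1)}$, so $H^1(X,f^*T_{\PP^r})=0$ as well.
\hfill $\Box$

\begin{rmk}\label{rational}
Let $g=0$ and $d=ar+k$ with $2\leq k\leq r-2$. The kernel bundle of a general rational curve splits as in (\ref{balanced}), so $\bigwedge^2M_V$ has both $\OO_{\PP^1}(-2a)$ and $\OO_{\PP^1}(-2a-2)$ as summands. For large $u$ and $\gamma=du-2a$, formula (\ref{betti}) gives $b_{3,u-1}(\Gamma)\neq 0$ and $b_{2,u}(\Gamma)\neq 0$. Thus MRC fails, for example for a general rational curve of degree $10$ in $\PP^4$. These cases have to be excluded from \cite{AFO} Theorem 0.2. All its other cases are covered by Theorems \ref{main} and \ref{igc}.
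\end{rmk}

\end{document}
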